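# The Ouroboros Goodstein Principle without Fundamental Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [4], Fernández-Duque and Weiermann introduced a Goodstein process in which a whole hierarchy of bases changes at each step. They proved that it terminates and that $\mathsf{KP}$ cannot prove this. With Morreel [3], they later derived both facts from one ordinal assignment, by a detailed comparison with Buchholz's fundamental sequences.

We give a short proof of both facts. It also rests on one assignment, but this assignment is defined by a single minimization, and no fundamental sequences occur. Independence follows from one simple property of the hierarchies, shared by the ouroboros hierarchy of [3] and the greedy hierarchy of [4].

## 1. Introduction

A step of Goodstein's process writes a number hereditarily in some base, enlarges the base, and subtracts one. Goodstein [8] showed that the process always reaches zero, by reading the base as $\omega$. Kirby and Paris [10] showed that Peano arithmetic ($\mathsf{PA}$) does not prove this.

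The fractal process of [4] uses many bases at once. The digits of a number are themselves written in smaller bases, and an *upgrade* operator ${\uparrow}$ changes all the bases together. The process still terminates, but termination is now independent of Kripke-Platek set theory with infinity ($\mathsf{KP}$, see [1]), whose proof-theoretic ordinal is the Bachmann-Howard ordinal.

Two proofs are available. The one in [4] has separate ordinal assignments for termination and for independence. The one in [3] has a single assignment, whose values are computed precisely enough to compare each Goodstein step, case by case, with a step along a fundamental sequence.

We reprove the main result of [3], namely its Theorems 4.12 and 7.5. The process terminates for every dynamical hierarchy (Theorem 4.3), and $\mathsf{KP}$ does not prove this even for the canonical hierarchy of [3] (Theorem 7.3).

The idea is to give each number $n$ a *type* below $\varepsilon_{\Omega+1}$, and to look at the gap between ${\uparrow}(n-1)$ and ${\uparrow}n$. Only types smaller than that of $n$ occur in the gap, and this gives termination. Conversely, a gap that contains a base contains so many smaller types that we can insert ordinal notations into the gaps, one per step and in the correct order. The Goodstein sequence must pass all the inserted points, and this gives independence.

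Several ingredients have precedents. The process and the two hierarchies come from [3, 4], and Lemma 2.5 reproves elementary facts close to those of [4, Section 3]. The minimization in Definition 4.1 is modelled on the parameter $\beta_B(n)$ of [3]. The decrease of types at critical numbers is observed within the proof of [3, Proposition 4.11]. Building a notation system by successive insertions is in the spirit of Freund's construction of Bachmann-Howard fixed points [6], and the waiting argument in Theorem 7.2 adapts Friedman's technique of slowing down descending sequences. We use without proof only the basic properties of the collapsing function $\vartheta$ and the classical description of the provably total functions of $\mathsf{KP}$ (Theorem 6.2).

## 2. Multi-base Goodstein processes

Let $\Omega$ be the first uncountable ordinal. Put $\operatorname{tow}_b(0)=1$ and $\operatorname{tow}_b(k+1)=b^{\operatorname{tow}_b(k)}$. Let $\Omega_k=\operatorname{tow}_\Omega(k)$ and $\varepsilon_{\Omega+1}=\sup_k\Omega_k$.

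We write natural numbers in finite bases $b\ge2$, and ordinals below $\varepsilon_{\Omega+1}$ in the base $b=\Omega$. In either case $x$ has a unique *$b$-normal form*
$$x=b^{e_1}a_1+\dots+b^{e_r}a_r,\qquad x>e_1>\dots>e_r,\quad 0<a_i<b,$$
which is the empty sum if $x=0$. The *$b$-digits* of $x$ are the $a_i$ together with the $b$-digits of the $e_i$. The coefficient of $b^0$, taken to be zero if absent, is $x\bmod b$.

Let $\{0,1\}\subseteq D\subseteq[0,b)$, let $f$ be a strictly increasing map on $D$ that fixes $0$ and $1$, and let $c$ be another base. If all $b$-digits of $x$ lie in $D$, define recursively
$$f^{b\to c}(x)=c^{f^{b\to c}(e_1)}f(a_1)+\dots+c^{f^{b\to c}(e_r)}f(a_r).\tag{1}$$
A map with a larger domain is first restricted to $[0,b)$. Note that $f^{b\to c}(x)=f(x)$ for $x<b$, that $f^{b\to c}(b)=c$, and that $f^{b\to c}(x)\ge c$ for $x\ge b$. Also, $f^{b\to c}(x)$ is nondecreasing in $c$. The following standard fact covers every change of base that we need.

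**Lemma 2.1.** *Suppose that $f[D]\subseteq[0,c)$. Then (1) is a $c$-normal form, and $f^{b\to c}$ is an increasing bijection from the $x$ with $b$-digits in $D$ onto the $y$ with $c$-digits in $f[D]$. Moreover,*
$$f^{b\to c}(x)\bmod c=f(x\bmod b)\qquad\text{and}\qquad g^{c\to d}\circ f^{b\to c}=(g\circ f)^{b\to d}$$
*for every base $d$ and every strictly increasing $g$ on $f[D]$ that fixes $0$ and $1$.*

*Proof.* We show by induction on $x$ that (1) is a normal form and that $x'<x$ implies $f^{b\to c}(x')<f^{b\to c}(x)$. The exponents of $x$ and $x'$ are below $x$, so their order is preserved. The map $f$ preserves the order of the coefficients and sends them into $(0,c)$. Both claims follow, because normal forms are ordered lexicographically in every base. The identities can now be read off from (1), the second by induction. The second identity shows that $(f^{-1})^{c\to b}$ is inverse to $f^{b\to c}$. ∎

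The next three definitions are those of [3, 4].

**Definition 2.2.** For $B\subseteq\mathbb N\setminus\{0,1\}$, let $S_B(n)$ be the least element of $B$ above $n$, or $\infty$ if there is none. A nonempty $B$ is a *base hierarchy* if $b\mid S_B(b)$ for all $b\in B$, where every $b$ divides $\infty$. For $n\ge\min B$, let $\operatorname{base}_B(n)$ be the largest $b\in B$ with $b\le n$. We call $n$ *critical* if $\operatorname{base}_B(n)\mid n$.

**Definition 2.3.** Let $B,C$ be base hierarchies with $\min B\le\min C$. The *upgrade* ${\uparrow}={\uparrow}_B^C$ is defined by recursion. For $n<\min B$, put ${\uparrow}n=n$. Otherwise let $b=\operatorname{base}_B(n)$ and put ${\uparrow}n={\uparrow}^{b\to c}(n)$, where $c$, the *witness* for ${\uparrow}n$, is the least element of $C$ with
$${\uparrow}(n-1)<{\uparrow}^{b\to c}(n)<S_C(c).\tag{2}$$
We call $C$ a *good successor* of $B$ if all witnesses exist and, for each $b\in B$ other than $\min B$, no multiple of $\operatorname{base}_C({\uparrow}(b-1))$ lies strictly between ${\uparrow}(b-1)$ and $S_C({\uparrow}(b-1))$.

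**Definition 2.4.** A *dynamical hierarchy* is a sequence $\mathcal B=(B_i)_{i\in\mathbb N}$ of base hierarchies, each a good successor of the one before. Write ${\uparrow}_i$ for the upgrade from $B_i$ to $B_{i+1}$. The *Goodstein sequence* of $m$ is given by $m_0=m$ and $m_{i+1}={\uparrow}_i(m_i)-1$, with $m_{i+1}=0$ if $m_i=0$.

By (2), the upgrade is strictly increasing. For $n\ge\min B$, the *gap of $n$* is the set of $x$ with ${\uparrow}(n-1)<x<{\uparrow}n$.

**Lemma 2.5.** *Let $C$ be a good successor of $B$, let $n\ge\min B$ and $b=\operatorname{base}_B(n)$, and let $c$ be the witness for ${\uparrow}n$. Then $c=\operatorname{base}_C({\uparrow}n)\ge{\uparrow}b$. If $x\ge\min C$ lies in the gap of $n$ and $d=\operatorname{base}_C(x)$, then the following hold.*

1. *If $n\in B$, then $x$ is not critical.*
2. *If $n\notin B$, then $d\ge{\uparrow}b$ and $x<{\uparrow}^{b\to d}(n)$.*
3. *If $n$ is not critical, then $0<x\bmod d<{\uparrow}(n\bmod b)$.*

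*Proof.* We have $c\le{\uparrow}n<S_C(c)$, so $c=\operatorname{base}_C({\uparrow}n)$. For the number $b$ itself, (2) only asks that the witness exceed ${\uparrow}(b-1)$. Hence ${\uparrow}b=S_C({\uparrow}(b-1))$. This is an element of $C$ that is at most ${\uparrow}n$, so it is at most $c$.

For item 1, if $n=\min B$ then ${\uparrow}n=\min C$ and there is no such $x$. Otherwise $d=\operatorname{base}_C({\uparrow}(b-1))$, and $d\nmid x$ because $C$ is a good successor.

For item 2, let $c'$ be the witness for ${\uparrow}(n-1)$. Since $n-1$ also has base $b$, we have ${\uparrow}b\le c'\le d\le c$. By Lemma 2.1,
$${\uparrow}(n-1)={\uparrow}^{b\to c'}(n-1)<{\uparrow}^{b\to c'}(n)\le{\uparrow}^{b\to d}(n),$$
so both $c'$ and $d$ satisfy the left inequality of (2). If $d=c$, the claim is just $x<{\uparrow}n$. If $d<c$, then $d$ must violate the right inequality, so $x<S_C(d)\le{\uparrow}^{b\to d}(n)$.

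For item 3, keep $c'$ and put $r=n\bmod b$ and $y={\uparrow}^{b\to c'}(n-r)$. Then $y\le{\uparrow}(n-1)<S_C(c')$ and ${\uparrow}^{b\to c'}(n)=y+{\uparrow}r$. Since $c'$ divides both $y$ and $S_C(c')$, and ${\uparrow}r<c'$, we get $y+{\uparrow}r<S_C(c')$. Thus $c'$ satisfies (2), so $c'=d=c$ and $y<x<y+{\uparrow}r$. ∎

## 3. The Bachmann-Howard ordinal

For $\xi<\varepsilon_{\Omega+1}$, let $\xi^*$ be the largest $\Omega$-digit of $\xi$, with $0^*=0$. We use Rathjen's function $\vartheta\colon\varepsilon_{\Omega+1}\to\Omega$ [12], in the same form as [3]. By recursion, $\vartheta(\xi)$ is the least power of $\omega$ such that
$$\xi^*<\vartheta(\xi),\tag{V1}$$
$$\zeta<\xi\ \text{ and }\ \zeta^*<\vartheta(\xi)\quad\Longrightarrow\quad\vartheta(\zeta)<\vartheta(\xi).\tag{V2}$$
In particular $\vartheta(0)=1$, and the sequence $\vartheta(\Omega_k)$ is increasing. Its supremum is the *Bachmann-Howard ordinal*, which we denote by $\mathrm{BH}$. Comparing $\xi$ with a large $\Omega_k$ by (V2) gives
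$$\xi^*<\mathrm{BH}\quad\Longrightarrow\quad\vartheta(\xi)<\mathrm{BH}.\tag{V3}$$
The function $\vartheta$ is well defined and injective, and every power of $\omega$ below $\mathrm{BH}$ is one of its values. See [2] or [5, Section 3].

## 4. Termination

**Definition 4.1.** Let $B$ be a base hierarchy. We define a strictly increasing map $o_B\colon\mathbb N\to\Omega$ by recursion. For $n<\min B$, put $o_B(n)=n$. For $n\ge\min B$, let $b=\operatorname{base}_B(n)$, write $O_B^b$ for $o_B^{b\to\Omega}$, and define the *type* of $n$ by
$$t_B(n)=\begin{cases}O_B^b(n)&\text{if $n$ is critical,}\\ o_B(n\bmod b)&\text{otherwise.}\end{cases}$$
Then $o_B(n)$ is the least ordinal above $o_B(n-1)$ of the form $\vartheta(\Omega^{t_B(n)}+\beta)$ with $\beta<\Omega$.

To see that this ordinal exists, put $\zeta_B(n)=\Omega^{t_B(n)}+o_B(n-1)$. The type is positive, and its digits are among $o_B(1),\dots,o_B(b-1)$. So, using (V1),
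$$\zeta_B(n)^*=o_B(n-1)\qquad\text{and}\qquad o_B(n)\le\vartheta(\zeta_B(n)).\tag{3}$$
By (V3) and induction, all values of $o_B$ lie below $\mathrm{BH}$.

The type of $n$ is less than $\Omega$ if $n$ is not critical, equal to $\Omega$ if $n\in B$, and greater than $\Omega$ otherwise. In all cases $t_B(n)\le O_B^b(n)$.

**Proposition 4.2.** *Let $C$ be a good successor of $B$. Then $o_C({\uparrow}n)=o_B(n)$ for all $n$, and $t_C({\uparrow}n)=t_B(n)$ for all $n\ge\min B$.*

*Proof.* We use induction on $n$, the case $n<\min B$ being clear. Let $n\ge\min B$, $b=\operatorname{base}_B(n)$ and $t=t_B(n)$. By the induction hypothesis and Lemma 2.1,
$$O_C^d\big({\uparrow}^{b\to d}(n)\big)=O_B^b(n)\qquad\text{for all }d\in C\text{ with }d\ge{\uparrow}b.\tag{4}$$
This applies to the witness $c=\operatorname{base}_C({\uparrow}n)$. Since also $({\uparrow}n)\bmod c={\uparrow}(n\bmod b)$, we obtain $t_C({\uparrow}n)=t$.

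Next, *every $x\ge\min C$ in the gap of $n$ has type less than $t$*. To see this, let $d=\operatorname{base}_C(x)$ and apply Lemma 2.5.

- If $n\in B$, then $t_C(x)<\Omega=t$.
- If $n\notin B$ is critical, then $t_C(x)\le O_C^d(x)<O_C^d({\uparrow}^{b\to d}(n))=t$ by (4).
- If $n$ is not critical, then $t_C(x)=o_C(x\bmod d)<o_C({\uparrow}(n\bmod b))=t$.

Write $\rho=o_B(n)=\vartheta(\Omega^t+\beta)$. We claim that $o_C(x)<\rho$ whenever ${\uparrow}(n-1)\le x<{\uparrow}n$, and argue by induction on $x$. At the left endpoint, $o_C(x)=o_B(n-1)<\rho$. If $x<\min C$, then $o_C(x)$ is finite and $\rho$ is not. For any other $x$ we have $\zeta_C(x)<\Omega^t$ and $\zeta_C(x)^*=o_C(x-1)<\rho$. Then (3) and (V2) give $o_C(x)\le\vartheta(\zeta_C(x))<\rho$.

Thus $o_B(n-1)\le o_C(({\uparrow}n)-1)<\rho$. Among the ordinals $\vartheta(\Omega^t+\beta')$ with $\beta'<\Omega$, the first one above $o_B(n-1)$ is $\rho$. So $\rho$ is also the first one above $o_C(({\uparrow}n)-1)$, which means that $o_C({\uparrow}n)=\rho$. ∎

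**Theorem 4.3.** *For every dynamical hierarchy, every Goodstein sequence reaches zero.*

*Proof.* If $m_i>0$, then $o_{B_{i+1}}(m_{i+1})<o_{B_{i+1}}({\uparrow}_im_i)=o_{B_i}(m_i)$. This cannot hold for all $i$. ∎

## 5. The canonical dynamical hierarchy

The independence proof uses only the following property of the hierarchies.

**Definition 5.1.** A good successor $C$ of $B$ is *splitting* if $\operatorname{base}_C({\uparrow}n)>{\uparrow}(n-1)$ for every critical $n$. A dynamical hierarchy is *splitting* if each of its successors is.

We saw that a gap contains only smaller types. For splitting successors there is a converse.

**Lemma 5.2.** *Let $C$ be a splitting successor of $B$, let $t_B(n)>\Omega$, and put $c=\operatorname{base}_C({\uparrow}n)$.*

1. *We have $c\ge2\operatorname{base}_B(n)$.*
2. *Let $\xi<t_B(n)$ be a positive multiple of $\Omega$ whose digits are among $o_B(1),\dots,o_B(n-1)$. Then some $x$ in the gap of $n$ has base $c$ and type $\xi$.*

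*Proof.* The number $n$ is a proper multiple of its base, and $c>{\uparrow}(n-1)\ge n-1$. This gives item 1.

By Proposition 4.2, each digit of $\xi$ has the form $o_C(a)$ with $a\le{\uparrow}(n-1)<c$. By Lemma 2.1, $\xi=O_C^c(x)$ for some positive multiple $x$ of $c$. Since $\xi<t_B(n)=O_C^c({\uparrow}n)$, we have ${\uparrow}(n-1)<c\le x<{\uparrow}n$, as required. ∎

We now recall the ouroboros successors of [3] and check that they are splitting.

**Definition 5.3.** Let $B$ be a base hierarchy and $q\ge1$. The set $B_{+q}$ is built in steps $n\ge\min B$, together with a map $u$. Put $u(n)=n$ for $n<\min B$. For $n\ge\min B$, let $b=\operatorname{base}_B(n)$ and let $c_n$ denote the largest base present after step $n$. Step $n$ is as follows.

- If $n=\min B$, add $n+1$.
- If $n\in B$ and $n>\min B$, add the least multiple of $c_{n-1}$ above $u(n-1)$.
- If $n\notin B$ is critical, add $d_1,\dots,d_q$, where $d_0=c_{n-1}$ and $d_{j+1}=u^{b\to d_j}(n)$.
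- If $n$ is not critical, add nothing.

In each case, then put $u(n)=u^{b\to c_n}(n)$. The *canonical dynamical hierarchy* $\mathcal C$ is given by $C_0=\{3\}$ and $C_{i+1}=(C_i)_{+(i+2)}$.

In [3], the upgrade into the part already built takes the place of $u$. The next proof also applies to these finite parts, so the two descriptions agree.

**Lemma 5.4.** *The set $C=B_{+q}$ is a splitting successor of $B$, and ${\uparrow}_B^C=u$.*

*Proof.* We first show by induction on $n\ge\min B$ that $u(n-1)<u(n)$, and that each base added at step $n$ lies in $(u(n-1),u(n)]$ and is a proper multiple of the base added before it, if any.

For $n\in B$ this is clear, since $u(n)=c_n$. For $n\notin B$ we have $c_{n-1}\ge c_b=u(b)$, so Lemma 2.1 applies to $u^{b\to c}$ for all $c\ge c_{n-1}$. In particular,
$$u(n-1)=u^{b\to c_{n-1}}(n-1)<u^{b\to c_{n-1}}(n).$$
If $n$ is not critical, the right side is $u(n)$. If $n$ is critical, the right side is $d_1$, and each term of $d_0,d_1,\dots,d_q,u(n)$ properly divides the next. This completes the induction.

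Hence $C$ is a base hierarchy, and $c_n\le u(n)<S_C(c_n)$. We now show by induction that $c_n$ is the witness for ${\uparrow}n$, so that ${\uparrow}n=u(n)$. We have just seen that $c_n$ satisfies (2). Let $c<c_n$ belong to $C$.

- If $c<c_{n-1}$, then $S_C(c)\le u(n-1)$.
- If $c=c_{n-1}$ and $n\in B$, then $u^{b\to c}(n)=c\le u(n-1)$.
- Otherwise $c=d_j$ for some $j<q$, and $u^{b\to c}(n)=S_C(c)$.

In each case $c$ violates (2), as required. The second clause of Definition 5.3 now shows that $C$ is a good successor. Finally, if $n$ is critical, then $c_n$ is added at step $n$ and so exceeds ${\uparrow}(n-1)$. ∎

**Remark 5.5.** The *greedy successor* of [4] applies the second clause of Definition 5.3 to every critical $n>\min B$. It is splitting by the same proof. Indeed, for critical $n\notin B$ we have $u(n-1)<c_n\le u(n)$. Moreover $c_{n-1}$ violates (2), because $u^{b\to c_{n-1}}(n)$ is a multiple of $c_{n-1}$ above $u(n-1)$, and hence is at least $c_n$.

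## 6. Descent recursion

Every $\alpha$ with $2\le\alpha<\mathrm{BH}$ has exactly one of two forms. Either $\alpha=\mu+\nu$, where $\mu$ is the largest power of $\omega$ not exceeding $\alpha$ and $0<\nu<\alpha$, or $\alpha=\vartheta(\xi)$ with $\xi\ge1$. To treat the two forms together, we put
$$\hat\alpha=\Omega^{\Omega\mu+\nu}\ \text{ in the first case,}\qquad\hat\alpha=\Omega^{\Omega^{\Omega^\xi}}\ \text{ in the second.}$$
In both cases $\hat\alpha$ is a multiple of $\Omega$ greater than $\Omega$. Apart from $1$, its digits are $\mu$ and $\nu$ in the first case, and the digits of $\xi$ in the second.

**Lemma 6.1.** *Let $2\le\alpha<\mathrm{BH}$. Then $\hat\alpha^*<\alpha$, and $\hat\alpha^*<\gamma<\alpha$ implies $\hat\gamma<\hat\alpha$.*

*Proof.* The first claim follows from the list of digits and (V1). For the second, suppose first that $\alpha=\mu+\nu$. Then $\mu<\gamma<\alpha$, so $\gamma$ decomposes as $\mu+\nu'$ with $0<\nu'<\nu$, and $\hat\gamma<\hat\alpha$.

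Now let $\alpha=\vartheta(\xi)$. If $\gamma$ has the first form, then $\hat\gamma<\Omega^{\Omega^2}<\hat\alpha$. If $\gamma=\vartheta(\zeta)$, then $\zeta<\xi$, since $\xi<\zeta$ would give $\alpha<\gamma$ by (V2). Again $\hat\gamma<\hat\alpha$. ∎

Decomposing $\mu$, $\nu$ and the digits of $\xi$ in turn, we obtain the usual term for each $\alpha<\mathrm{BH}$. Let $\#\alpha$ be its code in a standard Gödel numbering, in which proper subterms have smaller codes. Thus every digit of $\hat\alpha$ other than $1$ has code less than $\#\alpha$.

The ordinal analysis of $\mathsf{KP}$ [9] shows that its $\Pi^0_2$ theorems follow from $\mathsf{PA}$ with transfinite induction along the proper initial segments of $\mathrm{BH}$. Friedman and Sheard [7] characterize the provably total functions of such theories. Together these give the following classical result; see [11, Section 2] for an account.

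**Theorem 6.2.** *Let $\varphi\colon\mathbb N\to\mathbb N$ be a provably total computable function of $\mathsf{KP}$. There are an ordinal $\lambda<\mathrm{BH}$ and Kalmár elementary functions $g,h$ with the following properties. Each $h(k,j)$ is the code of an ordinal $\eta_{k,j}<\lambda$, and $\varphi(k)=g(k,\ell)$, where $\ell$ is least with $\eta_{k,\ell}\le\eta_{k,\ell+1}$.*

We use only the growth rate of $g$ and $h$. Each is bounded by a fixed iterate of $x\mapsto2^x$, applied to $k+j$. Hence, for all large $k$,
$$g(k,j),\ h(k,j)<\operatorname{tow}_2(k+j-1)\qquad\text{for every }j.\tag{5}$$

## 7. Independence

Fix a splitting dynamical hierarchy $\mathcal B$ with $B_0=\{b\}$. Write $o_s$, $t_s$ and $\operatorname{base}_s$ for the maps belonging to $B_s$. Given $\lambda=\vartheta(\Omega_p)$, put
$$F_s=\{0,1,\lambda\}\cup\{\alpha<\lambda:\#\alpha<s\}.$$
Note that $\hat\lambda=\Omega_{p+3}$, whose only digit is $1$. Therefore, for every $\alpha\ge2$ in $F_{s+1}$, all digits of $\hat\alpha$ lie in $F_s$.

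We represent each such $\alpha$ by a number whose type has the same shape as $\hat\alpha$.

**Proposition 7.1.** *There are strictly increasing maps $f_s\colon F_s\to\mathbb N$, fixing $0$ and $1$, such that $f_0(\lambda)=\operatorname{tow}_b(p+3)$ and $f_{s+1}$ extends ${\uparrow}_s\circ f_s$. Writing $\pi_s=o_s\circ f_s$, every $\alpha\ge2$ in $F_s$ satisfies*
$$t_s(f_s(\alpha))=\pi_s^{\Omega\to\Omega}(\hat\alpha)\qquad\text{and}\qquad\operatorname{base}_s(f_s(\alpha))\ge2^s.\tag{6}$$

*Proof.* The map $f_0$ is prescribed, and (6) holds because $\operatorname{tow}_b(p+3)$ has type $\Omega_{p+3}$.

Given $f_s$, put $f_{s+1}={\uparrow}_s\circ f_s$ on $F_s$. By Proposition 4.2, $\pi_{s+1}$ agrees with $\pi_s$ there, and the equation in (6) persists. The types in (6) exceed $\Omega$, so the bases at least double by Lemma 5.2(1).

There is at most one $\gamma\in F_{s+1}\setminus F_s$. If there is one, let $\alpha$ be the least element of $F_s$ above it, and put $n=f_s(\alpha)$. The digits of $\hat\alpha$ belong to $F_s$ and are below $\alpha$, so they are below $\gamma$. Thus $\hat\gamma<\hat\alpha$ by Lemma 6.1, and Lemma 2.1 gives
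$$\xi:=\pi_s^{\Omega\to\Omega}(\hat\gamma)<\pi_s^{\Omega\to\Omega}(\hat\alpha)=t_s(n).$$
The ordinal $\xi$ is a positive multiple of $\Omega$. Its digits have the form $o_s(f_s(\delta))$ with $\delta<\gamma$, so that $f_s(\delta)<n$.

By Lemma 5.2(2), some $x$ in the gap of $n$ has type $\xi$ and the same base as ${\uparrow}_sn$. Put $f_{s+1}(\gamma)=x$. Then (6) holds for $\gamma$, and $f_{s+1}$ is strictly increasing because ${\uparrow}_s(n-1)<x<{\uparrow}_sn$. ∎

**Theorem 7.2.** *Let $\mathcal B$ be a splitting dynamical hierarchy with $B_0=\{b\}$. Let $L(k)$ be the first step at which the Goodstein sequence of $\operatorname{tow}_b(k)$ is zero. If $\varphi$ is a provably total computable function of $\mathsf{KP}$, then $L(k)>\varphi(k)$ for all large $k$.*

*Proof.* Take $\lambda,g,h$ from Theorem 6.2. Enlarging $\lambda$, we may assume that $\lambda=\vartheta(\Omega_p)$. Take the maps $f_s$ from Proposition 7.1. Fix $k>p+3$ satisfying (5), and let $(m_s)$ be the Goodstein sequence of $\operatorname{tow}_b(k)$. We make two observations.

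First, the represented points are far apart:
$$f_s(\alpha)\ge f_s(\alpha')+2^s\qquad\text{for }1\le\alpha'<\alpha\text{ in }F_s.\tag{7}$$
If $\alpha'\ge2$, both numbers are critical by (6). As each base divides all larger ones, both are multiples of $\operatorname{base}_s(f_s(\alpha'))\ge2^s$. If $\alpha'=1$, then $f_s(\alpha)$ is a proper multiple of its base, and so is at least $2^{s+1}$.

Second, the Goodstein sequence approaches these points slowly:
$$m_s\ge f_s(\alpha)+r\quad\Longrightarrow\quad m_{s+r}\ge f_{s+r}(\alpha).\tag{8}$$
Indeed, ${\uparrow}_s$ is strictly increasing, so for $r>0$ the hypothesis gives $m_{s+1}\ge f_{s+1}(\alpha)+r-1$. Now use induction on $r$.

Let $\ell$ be as in Theorem 6.2. Put $\alpha_0=\lambda$ and $\alpha_{j+1}=\eta_{k,j}$ for $j\le\ell$. Then $\alpha_0>\dots>\alpha_{\ell+1}$, and in particular $\alpha_\ell\ge1$. Put $s_j=\operatorname{tow}_2(k+j-1)$. By (5), both $\alpha_j$ and $\alpha_{j+1}$ lie in $F_{s_j}$. We claim that
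$$m_{s_j}\ge f_{s_j}(\alpha_j)\qquad\text{for all }j\le\ell.$$
For $j=0$ this follows from (8), since $m_0\ge2\operatorname{tow}_b(k-1)\ge f_0(\lambda)+s_0$. If it holds for some $j<\ell$, then (7) gives
$$m_{s_j}\ge f_{s_j}(\alpha_{j+1})+2^{s_j}\ge f_{s_j}(\alpha_{j+1})+(s_{j+1}-s_j),$$
and (8) yields the claim for $j+1$.

For $j=\ell$ we get $m_{s_\ell}\ge1$. Hence $L(k)>s_\ell>g(k,\ell)=\varphi(k)$ by (5). ∎

**Theorem 7.3.** *$\mathsf{KP}$ does not prove that every Goodstein sequence for the canonical hierarchy $\mathcal C$ reaches zero, even for the starting values $\operatorname{tow}_3(k)$ alone. In particular, $\mathsf{KP}$ does not prove Theorem 4.3.*

*Proof.* By Lemma 5.4, $\mathcal C$ is a splitting dynamical hierarchy. It is computable, as are its upgrades, since the bases added at step $n$ of Definition 5.3 are at least $n$. If $\mathsf{KP}$ proved termination for the given starting values, then $L$ would be a provably total computable function of $\mathsf{KP}$. Theorem 7.2 would then give $L(k)>L(k)$ for large $k$.

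The proof of Lemma 5.4 uses only finite bases and induction on natural numbers, so it can be carried out in $\mathsf{PA}$. Thus $\mathsf{KP}$ proves that $\mathcal C$ is a dynamical hierarchy, and the second assertion follows from the first. ∎

## 8. Concluding remarks

By Remark 5.5, Theorem 7.2 also applies to the iterated greedy successors of $\{2\}$. This recovers the independence theorem of [4]. It applies to the successors $B_{+1}$ as well, so the growing number of new bases in $\mathcal C$ is not needed for independence.

The assignment $o_B$ is sharp at the level of $\mathsf{KP}$. For $\mathcal B$ as in Section 7, the maps $\pi_s$ together embed $[0,\vartheta(\Omega_p)]$ into $\bigcup_s o_s[\mathbb N]\subseteq\mathrm{BH}$. Since $p$ is arbitrary, this union has order type exactly $\mathrm{BH}$. Individual values of $o_B$ can be much larger than necessary, however. We have not treated the phase transitions for weaker theories in [3, Section 8], which use the finer values computed there.
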